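\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\theoremstyle{definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tate}{\widehat{\operatorname{Ext}}{}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Qq}{\mathscr{Q}}
\newcommand{\Mm}{\mathscr{M}}
\newcommand{\Nn}{\mathscr{N}}
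\newcommand{\Rr}{\mathscr{R}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Irreducibility of the Zelevinsky dual modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an inner form of $\GL_n$ over a non-Archimedean local field of residue characteristic $p$, or a general linear group over a finite field of characteristic $p$. Let $\pi$ be an irreducible representation of $G$ in characteristic $\ell\neq p$. It is known that the Aubert dual of $\pi$ has exactly one term with the cuspidal support of $\pi$. We determine when nothing else occurs: the Aubert complex of $\pi$ has irreducible cohomology if and only if the Hecke modules attached to $\pi$ are projective over the \emph{finite} Hecke algebras. We also compute the whole dual, in the Grothendieck group, from these modules. Over a finite field, and when the residue cardinality is $1$ modulo $\ell$, this gives a classification by core partitions.
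\end{abstract}

\maketitle

\noindent 2020 Mathematics Subject Classification: 22E50, 20C08, 20C33.

\noindent Keywords and Phrases: modular representations, Zelevinsky involution, Aubert complex, Hecke algebras, Tate cohomology.

\section*{Introduction}

\para{1}
Zelevinsky \cite{Ze} conjectured that his involution takes irreducible complex representations of a $p$-adic general linear group to irreducible ones. Aubert \cite{Au} and Schneider--Stuhler \cite{SchS} proved this for all reductive groups. In Aubert's approach the dual of $\pi$ is the cohomology of a complex
\[
C(\pi):\qquad \pi\longrightarrow\bigoplus_{P\text{ maximal}}\Ind_P^G(\pi_N)\longrightarrow\cdots
\]
indexed by the standard parabolic subgroups $P=MN$. The involution $\DD$ of the Grothendieck group is, up to sign, the Euler characteristic of this complex.

\para{2}
The conjecture fails in characteristic $\ell\neq p$. What remains true is the following theorem of M\'inguez and S\'echerre \cite{MS} for $\GL_m(D)$, obtained earlier by Vign\'eras \cite{V2} for groups having discrete cocompact subgroups. Write $r(\pi)$ for the number of terms in the cuspidal support of $\pi$. There is a unique irreducible $\pi^\star$ with the cuspidal support of $\pi$ such that the remainder
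\[
\DD(\pi)-(-1)^{r(\pi)}\pi^\star
\]
has no term with that cuspidal support. For finite reductive groups, the complex defines a derived equivalence \cite{CR}, which Chuang and Rouquier showed to be perverse (see \cite[\S2.3]{DuJ}). For finite $\GL_n$, the matrix of $\DD$ is expressed through decomposition numbers in \cite{AS}, and is computed for blocks of weight $2$ in \cite{ST}.

For $p$-adic groups, the results just quoted single out one term of the dual. They do not say what the other terms are, or for which $\pi$ the conjecture survives. These two questions are our subject.

\para{3}
An irreducible representation $\pi$ factors as $\pi_1\times\dots\times\pi_r$, where the cuspidal support of $\pi_j$ consists of $n_j$ unramified twists of a cuspidal $\sigma_j$, and the $\sigma_j$ are pairwise inertially inequivalent. Type theory attaches to $\pi_j$ a simple module $\FF(\pi_j)$ over a Hecke algebra of type $A$, which is affine in the $p$-adic case. This algebra contains the Hecke algebra $H(n_j,q_{\sigma_j})$ of the symmetric group $\mathfrak S_{n_j}$.

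\begin{theoi}\label{A}
The total cohomology of $C(\pi)$ is irreducible if and only if, for every $j$, the restriction of $\FF(\pi_j)$ to $H(n_j,q_{\sigma_j})$ is projective. In that case the cohomology is $\pi^\star$, placed in degree $r(\pi)-1$, and $\DD(\pi)=(-1)^{r(\pi)}\pi^\star$.
\end{theoi}

There is no hypothesis on $\ell\neq p$, on the inner form or on $\pi$. For example, an irreducible representation of $\GL_n(F)$ with Iwahori-fixed vectors has an irreducible dual exactly when these vectors form a projective module over the finite Iwahori--Hecke algebra.

\para{4}
Our second result gives the remainder in all cases. As $\DD$ is multiplicative, we may take $r=1$. To a Hecke module $L$ we attach a generating series $\ch(L)$, whose coefficients are the ranks of the antisymmetrizers on the eigenspaces of $L$. In \S\ref{all} we extend it to an injective ring homomorphism $\ch$ on virtual representations, and we define explicit series $e_{a,k}$ and $h_{a,k}$, analogous to the elementary and complete symmetric functions.

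\begin{theoi}\label{B}
Suppose that the cuspidal support of $\pi$ consists of $n$ unramified twists of $\sigma$. There is a unique polynomial $\Phi$ with integer coefficients such that $\ch(\FF(\pi))=\Phi(e_{a,k})$, and
\[
\ch\bigl(\DD(\pi)\bigr)=(-1)^n\,\Phi(h_{a,k}).
\]
\end{theoi}

Thus $\FF(\pi)$ determines every term of $\DD(\pi)$, although $\FF$ kills every term of the remainder.

\para{5}
Suppose that $F$ is finite with $q$ elements, or that it is $p$-adic with residue cardinality $q\equiv1\bmod\ell$. The latter condition always holds if $\ell=2$. Then $\pi$ is a product of irreducible representations with cuspidal supports $n_j\sigma_j$, the $\sigma_j$ being pairwise non-isomorphic. Each factor is labelled by an $e(\sigma_j)$-regular partition $\mu_j$ of $n_j$.

\begin{theoi}\label{C}
Under this assumption the following are equivalent:
\begin{enumerate}
\item the total cohomology of $C(\pi)$ is irreducible;
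\item $\DD(\pi)$ is irreducible up to sign;
\item each $\mu_j$ is an $e(\sigma_j)$-core.
\end{enumerate}
\end{theoi}

For arbitrary $q$, Proposition \ref{onesided} gives a sufficient condition that involves only Jacquet modules.

\para{6}
The proof of Theorem \ref{A} has three steps. Section \ref{S2} reduces it to the case $r=1$. In Section \ref{S3} we replace $\FF$ by a family of degenerate Whittaker functors, which kills no constituent of $C(\pi)$. These functors turn $C(\pi)$ into explicit complexes built from $L=\FF(\pi)$. In Section \ref{S4} we take a minimal parabolic subalgebra over which $L$ is not projective. The Tate cohomology of $L$ over it is periodic, and irreducibility of the dual makes it vanish on half a period. Self-duality of $L$ gives the other half, and this leads to a contradiction.

\para{7}
Several tools are borrowed. The filtrations in Lemmas \ref{prod} and \ref{res} follow the method of \cite{DL,Au,CR}. Lemmas \ref{res} and \ref{top} are essentially in \cite{Ka,LS,Ca}, and we prove them in the form we need. Viewing degenerate Whittaker spaces as weight spaces for a Schur algebra is an idea of \cite{BDK,V3}. The series $e_{a,k}$ and $h_{a,k}$ are the loop symmetric functions of \cite{LP}. For unipotent representations of finite $\GL_n$, the equivalence of (2) and (3) in Theorem \ref{C} can also be extracted from \cite{AS} and known properties of the Mullineux map.

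\para{8}
Two questions are left open when $F$ is $p$-adic and $q_\sigma\neq1$ in the coefficient field. We do not translate the condition of Theorem \ref{A} into a condition on multisegments. Nor do we exclude that a reducible cohomology has an irreducible Euler characteristic. In that case, Theorem \ref{A} is the criterion for the complex, and Theorem \ref{B} is the one for its class in the Grothendieck group.

\section*{Notation and conventions}

\para{1}
The field $R$ is algebraically closed, of characteristic $\ell\notin\{0,p\}$. Representations are smooth, with coefficients in $R$. Modules are right modules of finite dimension over $R$.

\para{2}
The field $F$ is either finite of characteristic $p$ with $q$ elements (the \emph{finite case}), or non-Archimedean local with such a residue field (the \emph{$p$-adic case}). We fix a central division $F$-algebra $D$ of finite dimension and put $G_k=\GL_k(D)$. A representation of $G_k$ has \emph{degree} $k$.

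\para{3}
Induction $\Ind$ and coinvariants $V_N$ are not normalized. The functors $\boldsymbol i$, $\boldsymbol r$ and the product $\times$ are normalized. The sum $\Rr$ of the Grothendieck groups of the $G_k$ is a commutative ring under $\times$. Results of \cite{MS} are quoted with the numbering of the arXiv version.

\section{Preliminaries}\label{S1}

\subsection{Cuspidal support}\label{cusp}
Let $\sigma$ be an irreducible cuspidal representation of degree $m$. Let $\Omega_\sigma$ be the set of its unramified twists, with $\Omega_\sigma=\{\sigma\}$ in the finite case. In \cite[\S1.2]{MS} one attaches to $\sigma$ a character $\nu_\sigma$ and a power $q_\sigma$ of $q$. We write $u$ for the image of $q_\sigma$ in $R$, and $e(\sigma)$ for the least $k\geqslant2$ such that $1+u+\dots+u^{k-1}=0$.

Fix $n\geqslant1$ and put $G=G_{mn}$. Let $S=\{s_1,\dots,s_{n-1}\}$ be the set of simple reflections of $W=\mathfrak S_n$. A subset $I\subseteq S$ corresponds to a composition $(n_1,\dots,n_r)$ of $n$. It defines a standard parabolic subgroup $P_I=M_IN_I$ of $G$, with blocks of sizes $mn_1,\dots,mn_r$.

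A \emph{principal series} of $M_I$ will mean a representation parabolically induced from $\sigma_1\otimes\dots\otimes\sigma_n$, with all $\sigma_i\in\Omega_\sigma$. By the geometric lemma, its Jacquet modules for the $P_J$ are filtered by principal series, and those for the other standard parabolic subgroups vanish.

Let $\Irr_{\sigma,n}$ be the set of irreducible subquotients of principal series of $G$, and $\Irr^*_{\sigma,n}$ the set of their irreducible quotients. The latter is also the set of their irreducible subrepresentations \cite[Th\'eor\`eme 2.1]{MSc}. By \cite[Th\'eor\`eme 1.3]{MS}, the irreducible representations are exactly the products
\begin{equation}\label{dec}
\pi=\pi_1\times\dots\times\pi_r,\qquad \pi_j\in\Irr^*_{\sigma_j,n_j},
\end{equation}
in which the sets $\Omega_{\sigma_j}$ are pairwise distinct, and $\pi$ determines the factors.

\subsection{The Hecke algebra}
Let $H=H(n,u)$ be the Hecke algebra of $W$, with basis $(T_w)$ and quadratic relations $(T_s+1)(T_s-u)=0$. In the $p$-adic case, $\Ht$ is the affine Hecke algebra. It is generated by $H$ and commuting invertible elements $X_1,\dots,X_n$, where $T_{s_i}X_iT_{s_i}=uX_{i+1}$ and $T_{s_i}$ commutes with $X_j$ for $j\neq i,i+1$. In the finite case we put $\Ht=H$. The parabolic subalgebras are written $H_I$ and $\Ht_I$. Each $H_I$ is a symmetric algebra, and $H$ is free over it.

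Let $\sgn$ be the character $T_s\mapsto-1$, and put
\[
y_I=\sum_{w\in W_I}(-u)^{-l(w)}T_w .
\]
Then $hy_I=y_Ih=\sgn(h)y_I$ for $h\in H_I$. For an $H_I$-module $N$, let $N^{\sgn}$ be the subspace on which $H_I$ acts by $\sgn$. A map $\sgn\to N$ factors through a projective module if and only if it extends along $Ry_I\subseteq H_I$. Hence, in Tate cohomology,
\begin{equation}\label{tate0}
\Tate^0_{H_I}(\sgn,N)=N^{\sgn}/Ny_I .
\end{equation}

We write $L^\sharp$ for the twist of an $H$-module $L$ by the involution $T_s\mapsto-uT_s^{-1}$. A module is \emph{self-dual} if it is isomorphic to its linear dual, the action on the dual being defined by the anti-involution that fixes the $T_s$ and the $X_j$.

\begin{lemm}\label{hecke}
\begin{enumerate}
\item Every $H_I$-module has a finite resolution by direct summands of sums of modules $y_JH_I$ with $J\subseteq I$.
\item Every simple $\Ht$-module is self-dual.
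\end{enumerate}
\end{lemm}

\begin{proof}
(1) Put $Y=\bigoplus_{J\subseteq I}y_JH_I$. The algebra $\End(Y)$ is Morita equivalent to a tensor product of $u$-Schur algebras. These are quasi-hereditary \cite[Chapter 4]{Ma}, so $\End(Y)$ has finite global dimension. A finite projective resolution of $\Hom(Y,N)$ has the form $\Hom(Y,Y_\bullet)$, each $Y_i$ being a summand of a sum of copies of $Y$. Since $H_I$ is a summand of $Y$, the complex $Y_\bullet$ resolves $N$.

(2) A simple module factors through $H$ in the finite case, and through an Ariki--Koike algebra in the $p$-adic case. These algebras are cellular for the given anti-involution \cite{DJM}, and simple modules of cellular algebras are self-dual \cite{GL}.
\end{proof}

\subsection{Representations and modules}
We recall the following from \cite[\S\S1.3--1.4]{MS}. There is a representation $\Sigma$ of $G_m$, equal to $\sigma$ in the finite case, such that $\End_G(\Sigma^{\times n})=\Ht$. The functor $\FF=\Hom_G(\Sigma^{\times n},-)$ is exact on subquotients of sums of copies of $\Sigma^{\times n}$. It induces a bijection from $\Irr^*_{\sigma,n}$ to the set of simple $\Ht$-modules. Its analogue $\FF_I$ for $M_I$ satisfies \cite[\S3]{MS}
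\[
\FF_I(\boldsymbol r_IV)=\FF(V)|_{\Ht_I},\qquad \FF(\boldsymbol i_I\varrho)=\Hom_{\Ht_I}(\Ht,\FF_I\varrho).
\]
For $\pi\in\Irr^*_{\sigma,n}$, the module $\FF(\pi^\star)$ is the twist of $\FF(\pi)$ by $T_{s_i}\mapsto-uT_{s_{n-i}}^{-1}$, $X_j\mapsto X_{n+1-j}$ \cite[Th\'eor\`eme 4.9]{MS}. Conjugating by $T_{w_0}$, with $w_0$ the longest element of $W$, we get
\begin{equation}\label{star}
\FF(\pi^\star)|_H\simeq(\FF(\pi)|_H)^\sharp .
\end{equation}

We also need the passage to a finite group. There are a finite field $\boldsymbol k$, an irreducible cuspidal representation $\rho$ of some $\GL_f(\boldsymbol k)$, and exact functors $\KK_I$ with the four properties below. Here $\Mm_I\Nn_I$ is the standard parabolic subgroup of $\GL_{fn}(\boldsymbol k)$ with blocks of sizes $fn_j$. The functor $\KK_I$ takes representations of $M_I$ of finite length to representations of $\Mm_I$. We let $\Qq_I$ be the representation of $\Mm_I$ parabolically induced from $\rho^{\otimes n}$, and we omit the index when $I=S$.

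\begin{enumerate}
\item[(K1)] $\KK_\varnothing(\sigma_1\otimes\dots\otimes\sigma_n)=\rho^{\otimes n}$ for all $\sigma_i\in\Omega_\sigma$.
\item[(K2)] The $\KK_I$ commute with parabolic induction and with Jacquet functors. The isomorphisms are natural and transitive, and they respect the adjunction maps $V\to\Ind(V_N)$.
\item[(K3)] $\End(\Qq_I)=H_I$, and $\FF_I(V)=\Hom(\Qq_I,\KK_IV)$ as $H_I$-modules.
\item[(K4)] $\KK_I(\tau)\neq0$ for every irreducible cuspidal subquotient $\tau$ of a principal series of $M_I$.
\end{enumerate}

In the finite case, $\KK_I$ is the identity. In the $p$-adic case, start from the functor $\Hom_{\mathbf J^1}(\boldsymbol\kappa,-)$ of \cite[\S3.2]{MS} and its analogues for the $M_I$. Keep only the summand having the supercuspidal support of $\rho^{\otimes n}$; it exists by \cite[\S1]{SS}. This discards the other Galois conjugates of $\rho$, and (K1) follows from \cite[\S5]{MSt}. Property (K2) is \cite[\S\S5.3--5.4]{MSt} and \cite[Theorem 5.6]{SS}. Its isomorphisms come from restricting functions to the compact group $\mathbf J$ and from the projection $V\to V_N$, which gives the stated compatibilities. Property (K3) is in \cite[\S3.2]{MS}. Property (K4) is part of the classification of cuspidal representations in \cite[\S6]{MSc}, where $\tau$ is obtained as the subquotient whose image contains the nondegenerate subquotient of $\Qq_I$.

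\section{Duality}\label{S2}

In this section only, $G=G_k$, the set $S$ consists of the simple reflections of $\mathfrak S_k$, and the $P_J$ run over all standard parabolic subgroups of $G$.

\subsection{The Aubert complex}
For a representation $V$ of $G$, put
\[
C^i(V)=\bigoplus_{J\subseteq S,\ |S\smallsetminus J|=i}\Ind_{P_J}^G(V_{N_J}).
\]
The differential is the sum, with the usual simplicial signs, of the natural maps from the term $J$ to the terms $J\smallsetminus\{s\}$. The same definition applies to standard Levi subgroups. With the sign convention of \cite{MS},
\begin{equation}\label{euler}
\DD(V)=-\sum_i(-1)^i\,[\mathrm H^i(C(V))],
\end{equation}
and $\DD$ is a ring automorphism of $\Rr$ \cite[Proposition 2.1]{MS}.

We shall use the following standard facts about a finite Coxeter group. For $I\subseteq S$, let $w_1,\dots,w_t$ be the minimal representatives of the cosets $W_Iw$, listed by nondecreasing length. For such a representative $w$, put $A(w)=\{s\in S: l(ws)>l(w)\}$.
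\begin{itemize}
\item The element $w$ is minimal in $W_IwW_J$ if and only if $J\subseteq A(w)$. In that case $W_I\cap wW_Jw^{-1}=W_{I\cap wJw^{-1}}$.
\item If $w\neq w_t$, there is $s\in A(w)$ such that $wsw^{-1}\notin I$.
\item One has $A(w_t)=w_t^{-1}Iw_t$.
\end{itemize}
Consider also a complex indexed by the subsets of a set $A$. If, for some $s\in A$, all the maps from $J\cup\{s\}$ to $J$ are isomorphisms, then the complex is the cone of an isomorphism, hence contractible.

\subsection{First reductions}

\begin{lemm}\label{prod}
Let $\varrho$ be a representation of $M_I$, and put $w=w_t$ and $I'=A(w)$. Then $C(\boldsymbol i_I\varrho)$ is quasi-isomorphic to $\boldsymbol i_{I'}C(\varrho^w)$, with degrees raised by $|S\smallsetminus I|$.
\end{lemm}

\begin{proof}
Put $V=\boldsymbol i_I\varrho$. Let $V_J^i$ be the space of functions in $V$ that vanish on the closed set $\bigcup_{j<i}P_Iw_jP_J$. It is stable under $P_J$, and it grows when $J$ shrinks. So the $\Ind_{P_J}^G((V^i_J)_{N_J})$ define a filtration of $C(V)$ by subcomplexes.

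Fix $v=w_i$ and put $P'=v^{-1}P_Iv$. The quotient $Y_J=V^i_J/V^{i+1}_J$ is zero unless $J\subseteq A(v)$. In that case it is compactly induced from $P_J\cap P'$ to $P_J$, starting from a twist of $\varrho^v$. The transition maps are given by restriction of functions.

Suppose that $i<t$, and choose $s\in A(v)$ with $vsv^{-1}\notin I$. Let $J\subseteq A(v)$ contain $s$, and put $J'=J\smallsetminus\{s\}$. The image of $P_J\cap P'$ in $M_J$ is the standard parabolic subgroup attached to $J\cap v^{-1}Iv$, and this set is contained in $J'$. Therefore
\[
P_J\cap P'\subseteq P_{J'},\qquad N_{J'}\subseteq N_J\,(M_J\cap v^{-1}N_Iv).
\]
The first inclusion gives $Y_J=\Ind_{P_{J'}}^{P_J}Y_{J'}$. Now $(Y_{J'})_{N_J}$ is compactly induced from $(P_J\cap P')N_J$. By the second inclusion, this group contains $N_{J'}$, and $N_{J'}$ acts trivially on the inducing representation. As $N_{J'}$ is normal in $P_{J'}$, we get $(Y_{J'})_{N_J}=(Y_{J'})_{N_{J'}}$. By transitivity of induction, the map from the term $J$ to the term $J'$ is an isomorphism. So the $i$-th graded complex is contractible.

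For $i=t$, all the $Y_J$ with $J\subseteq I'$ equal the space of functions supported on the open cell $P_IwP_{I'}$. The normalized $N_{I'}$-coinvariants of this space are $\varrho^w$. Thus the last step of the filtration is the required complex.
\end{proof}

\begin{prop}\label{red}
Write $\pi$ as in \eqref{dec}.
\begin{enumerate}
\item The total cohomology of $C(\pi)$ is irreducible if and only if that of each $C(\pi_j)$ is. If the latter lies in degree $d_j$, the former lies in degree $r-1+\sum_j d_j$.
\item $\DD(\pi)$ is irreducible up to sign if and only if each $\DD(\pi_j)$ is.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{prod} and the K\"unneth formula, the total cohomology of $C(\pi)$ is the product of those of the $C(\pi_j)$, in reverse order and with a shift of $r-1$. The $j$-th factor has $\pi_j^\star$ as a constituent, by \eqref{euler}. Finally, the product of the $\pi_j^\star$ is irreducible by \eqref{dec}.

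(2) The condition is clearly sufficient. For the converse, assume that $\sigma_1$ has the smallest degree among the $\sigma_j$, and put $\pi_+=\pi_2\times\dots\times\pi_r$. Consider the irreducible representations whose cuspidal support avoids $\Omega_{\sigma_1}$ and has no term of degree less than that of $\sigma_1$. Let $\Rr_+$ be their span.

By the geometric lemma, the cuspidal support of a subquotient of a product of cuspidals is obtained by grouping the factors and replacing each group by a cuspidal subquotient of its product. Hence $\Rr_+$ is a subring containing $\DD(\pi_+)$. For the same reason, and by \eqref{dec},
\[
\DD(\pi_1)=\sum_\tau\tau\times c_\tau,\qquad \tau\in\bigcup_{k\geqslant0}\Irr^*_{\sigma_1,k},\quad c_\tau\in\Rr_+ .
\]
The sum of the groups $\tau\times\Rr_+$ is direct, again by \eqref{dec}. So if $\DD(\pi)=\pm\pi_1^\star\times\pi_+^\star$, then $c_\tau\times\DD(\pi_+)=0$ for $\tau\neq\pi_1^\star$. The ring $\Rr$ is a polynomial ring \cite[Th\'eor\`emes 1.4 and 4.5]{MS}, so these $c_\tau$ vanish. Thus $\DD(\pi_1)=\pm\pi_1^\star$ and $\DD(\pi_+)=\pm\pi_+^\star$, and we conclude by induction on $r$.
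\end{proof}

It is therefore enough to prove Theorem \ref{A} for $\pi\in\Irr^*_{\sigma,n}$. We return to the notation of Section \ref{S1}. Only the parabolic subgroups $P_J$ of \S\ref{cusp} contribute to $C(\pi)$, so this complex lies in degrees $0,\dots,n-1$. Its constituents belong to $\Irr_{\sigma,n}$.

\section{A computation of Whittaker coinvariants}\label{S3}

\subsection{The functors}
For a representation $Y$ of $\Mm_I$, let $\Wh(Y)$ be its coinvariants for a nondegenerate character of the upper unitriangular subgroup. This functor is exact. It satisfies $\dim\Wh(\Ind Y)=\dim\Wh(Y)$ for parabolic induction, and $\Wh(Y)$ is a line when $Y$ is irreducible and cuspidal \cite[III.1]{V1}. In particular $\Wh(\Qq_I)$ is a line, and $H_I$ acts on it by $\sgn$ \cite[\S2.5]{BDK}. For a representation $V$ of $G$, we put
\[
\Wh_I(V)=\Wh\bigl(\KK_I(V_{N_I})\bigr)=\Wh\bigl(\KK(V)_{\Nn_I}\bigr).
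\]

\begin{lemm}\label{faith}
Let $\tau\in\Irr_{\sigma,n}$, and let $I$ be minimal such that $\tau_{N_I}\neq0$. Then $\Wh_I(\tau)\neq0$.
\end{lemm}

\begin{proof}
The constituents of $\tau_{N_I}$ are cuspidal subquotients of principal series of $M_I$. By (K4), the representation $\KK_I(\tau_{N_I})$ is nonzero. It is cuspidal: its Jacquet modules for the $\Mm_J$ with $J\subsetneq I$ vanish by (K2), and the other proper ones already vanish on $\Qq_I$. Hence it has nonzero Whittaker coinvariants.
\end{proof}

Say that a representation of $\Mm_I$ is \emph{of image type} if it is both a quotient and a subrepresentation of finite sums of copies of $\Qq_I$. By \cite[Proposition 3.1]{MS}, the canonical embedding $\iota_I:\Qq_I\to\Qq$ induces an isomorphism
\begin{equation}\label{mackey}
H\otimes_{H_I}\Qq_I\simeq\Qq_{\Nn_I},\qquad h\otimes x\mapsto h\iota_I(x).
\end{equation}
So the property of being of image type is stable under direct summands, parabolic induction and Jacquet functors. By (K1) and (K2), the representation $\KK(\pi)$ is of image type for every $\pi\in\Irr^*_{\sigma,n}$.

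\begin{lemm}\label{image}
For $Y$ of image type on $\Mm_I$, there is a natural isomorphism $\Wh(Y)\simeq\Hom(\Qq_I,Y)\,y_I$. In particular, $\Wh_I(V)\simeq\FF(V)y_I$ naturally whenever $\KK(V)$ is of image type.
\end{lemm}

\begin{proof}
Fix a nonzero $v\in\Wh(\Qq_I)$, and consider the natural map $\varphi\mapsto\Wh(\varphi)(v)$ from $\Hom(\Qq_I,Y)$ to $\Wh(Y)$. It is surjective because $Y$ is a quotient of a sum of copies of $\Qq_I$.

Embed $Y$ in $\Qq_I^b$ and write $\varphi=(h_1,\dots,h_b)$ with $h_i\in H_I$. Then $\Wh(\varphi)(v)=0$ if and only if all $\sgn(h_i)$ vanish, that is, if and only if $\varphi y_I=0$. This proves the first claim. The second follows from the adjunction $\Hom(\Qq_I,\KK(V)_{\Nn_I})=\Hom(\Qq,\KK(V))$ and from (K3).
\end{proof}

\subsection{A formula for $\Wh_I\circ\,C$}
For an $H_I$-module $L$, let $C_I(L)$ be the complex with terms
\[
C_I^i(L)=\bigoplus_{J\subseteq I,\ |I\smallsetminus J|=i}\Hom_{H_J}(H_I,L),
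\]
whose differential is the signed sum of the inclusions. The algebra $H_I$ acts by $(\varphi h)(x)=\varphi(hx)$. We write $C(L)$ for $C_S(L)$.

\begin{prop}\label{compare}
Suppose that $\KK(V)$ is of image type, and put $L=\FF(V)$. Then $\FF(C(V))\simeq C(L)$ as complexes of $H$-modules, and for all $I$ and $i$,
\[
\Wh_I\bigl(\mathrm H^i(C(V))\bigr)\simeq\mathrm H^i\bigl(C(L)\,y_I\bigr).
\]
\end{prop}

\begin{proof}
Put $X=\KK(V)$, and let $p_J:X\to X_{\Nn_J}$ be the projection. By (K2), the complex $\KK(C(V))$ has terms $\Ind(X_{\Nn_J})$, with the natural transition maps.

By Frobenius reciprocity, a map $\Qq\to\Ind(X_{\Nn_J})$ is the same as a map $\varphi:\Qq\to X_{\Nn_J}$ that is equivariant under $\Mm_J\Nn_J$. For $h\in H$, adjunction gives a unique $\theta_\varphi(h)\in\Hom(\Qq,X)=L$ such that
\[
p_J\circ\theta_\varphi(h)\circ\iota_J=\varphi\circ h\circ\iota_J .
\]
By \eqref{mackey}, the map $\varphi\mapsto\theta_\varphi$ is an isomorphism of $H$-modules onto $\Hom_{H_J}(H,L)$. Let $J'\subseteq J$. Then $\iota_{J'}$ factors through $\iota_J$, and $p_{J'}$ factors through $p_J$. So composing $\varphi$ with $X_{\Nn_J}\to X_{\Nn_{J'}}$ does not change $\theta_\varphi$. This proves the first claim.

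All the terms of $\KK(C(V))$ are of image type. Lemma \ref{image} therefore identifies $\Wh_I(C(V))$ with $C(L)y_I$. The second claim follows because $\Wh_I$ is exact.
\end{proof}

The results of this section hold, with the same proofs, for $M_I$ and $H_I$ in place of $G$ and $H$.

\section{Proof of Theorem \ref{A}}\label{S4}

\subsection{Restriction to a parabolic subalgebra}

\begin{lemm}\label{res}
Let $L$ be an $H$-module. As a complex of $H_I$-modules, $C(L)$ is homotopy equivalent to $C_I(L)$ with degrees raised by $|S\smallsetminus I|$.
\end{lemm}

\begin{proof}
Let $w_1,\dots,w_t$ be as in Section \ref{S2}. Filter $\Hom_{H_J}(H,L)$ by the $H_I$-submodules of maps vanishing on $H_IT_{w_j}$ for all $j<i$. This gives a filtration of $C(L)$ by subcomplexes.

The algebra $H$ is the direct sum of the bimodules $H_IT_wH_J$, where $w$ runs over the $w_j$ with $J\subseteq A(w_j)$. Each $H_IT_{w_j}$ lies in a summand of index at most $j$. So the filtration splits in each degree.

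Put $w=w_i$. The $i$-th graded piece of the term $J$ is zero unless $J\subseteq A(w)$. In that case, Mackey's formula shows that the map
\[
\varphi\longmapsto\bigl(x\mapsto\varphi(xT_w)T_w^{-1}\bigr)
\]
identifies it with $\Hom_{H_{I\cap wJw^{-1}}}(H_I,L)$. The transition maps become inclusions.

If $i<t$, choose $s\in A(w)$ with $wsw^{-1}\notin I$. Removing $s$ from $J$ does not change $I\cap wJw^{-1}$, so the graded complex is contractible. If $i=t$, the graded complex is the shifted $C_I(L)$. As the filtration is split in each degree, the inclusion of its last step is a homotopy equivalence.
\end{proof}

\begin{lemm}\label{top}
Put $d=|S|$. The complex $C(L)$ has cohomology only in degree $d$, and $\mathrm H^d(C(L))\simeq L^\sharp$.
\end{lemm}

\begin{proof}
By Lemma \ref{res} with $I=\varnothing$, the cohomology lies in degree $d$ and has the dimension of $L$. For $\varphi\in\Hom_R(H,L)$, put
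\[
\varepsilon(\varphi)=\sum_{w\in W}(-1)^{l(w)}\varphi(T_w)T_w^{-1}.
\]
The map $\varepsilon$ is surjective. Pairing $w$ with $ws$ shows that it kills $\Hom_{H_{\{s\}}}(H,L)$. Pairing $w$ with $sw$, and using $1-(u-1)T_s^{-1}=uT_s^{-2}$, gives $\varepsilon(\varphi T_s)=\varepsilon(\varphi)(-uT_s^{-1})$. So $\varepsilon$ induces the required isomorphism.
\end{proof}

Both lemmas hold for any parabolic subalgebra in place of $H$, and so does the next proposition.

\subsection{A criterion for projectivity}

\begin{prop}\label{crit}
Let $L$ be a self-dual $H$-module. Then $L$ is projective if and only if, for every $J\subseteq S$, the inclusion $C(L)y_J\subseteq C(L)$ is injective on cohomology.
\end{prop}

\begin{proof}
For a given $J$, the condition depends only on the homotopy type of $C(L)$ as a complex of $H_J$-modules. If $L$ is projective, so are $L^\sharp$ and all the terms of $C(L)$. By Lemma \ref{top}, the complex $C(L)$ is then homotopy equivalent to a complex with a single term, and the condition holds.

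Conversely, suppose that the condition holds and that $L$ is not projective. Choose $I$ minimal such that $L$ is not projective over $H_I$, and put $d=|I|\geqslant1$. By Lemma \ref{res}, the condition holds for $C_I(L)$ and all $J\subseteq I$. From now on we work over $H_I$. In the exact sequence
\[
0\to L\to C^1\to\dots\to C^d\to L^\sharp\to0
\]
given by Lemma \ref{top}, the modules $C^1,\dots,C^d$ are projective, by minimality of $I$. Let $Z^i$ be the kernel of the map leaving $C^i$, and let $\Omega$ be the Heller operator. In the stable category,
\[
Z^i\simeq\Omega^{1-i}L\quad(1\leqslant i\leqslant d),\qquad L^\sharp\simeq\Omega^{-d}L .
\]
Twisting the last isomorphism by $\sharp$ gives $L\simeq\Omega^{-d}L^\sharp$. Hence
\begin{equation}\label{period}
L\simeq\Omega^{-2d}L .
\end{equation}

Fix $J\subseteq I$, and put $E^j=\Tate^j_{H_J}(\sgn,L)$. For $1\leqslant i\leqslant d$, the hypothesis says that $Z^i\cap C^iy_J$ is the image of $C^{i-1}y_J$, which is $Z^iy_J$. Since $C^i$ is projective, $C^iy_J$ is the whole space on which $H_J$ acts by $\sgn$. So $(Z^i)^{\sgn}=Z^iy_J$. By \eqref{tate0},
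\[
E^j=0\qquad(0\leqslant j\leqslant d-1).
\]
Tate duality for the symmetric algebra $H_J$, followed by the self-duality of $L$ and of $\sgn$, gives
\[
(E^j)^*\simeq\Tate^{-1-j}_{H_J}(L,\sgn)\simeq E^{-1-j}.
\]
Thus $E^j=0$ for $-d\leqslant j\leqslant d-1$, and then for all $j$ by \eqref{period}.

The module $y_JH_I$ is induced from $\sgn$. So $\Tate^*_{H_I}(y_JH_I,L)=0$ for all $J\subseteq I$. By Lemma \ref{hecke}(1), it follows that $\Tate^*_{H_I}(N,L)=0$ for every module $N$. Taking $N=L$ shows that $L$ is projective over $H_I$, a contradiction.
\end{proof}

\subsection{End of the proof}
Let $\pi\in\Irr^*_{\sigma,n}$, and put $L=\FF(\pi)|_H$, $d=n-1$ and $V^i=\mathrm H^i(C(\pi))$. The module $L$ is self-dual by Lemma \ref{hecke}(2). For every $I$, the map $\mathrm H^d(C(L)y_I)\to\mathrm H^d(C(L))=L^\sharp$ has image $L^\sharp y_I$. By Lemma \ref{image} and \eqref{star}, this image has the dimension of $\Wh_I(\pi^\star)$. Propositions \ref{compare} and \ref{crit} therefore show that $L$ is projective if and only if, for all $I\subseteq S$,
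\begin{equation}\label{final}
\Wh_I(V^i)=0\quad(i<d),\qquad\dim\Wh_I(V^d)=\dim\Wh_I(\pi^\star).
\end{equation}

Suppose that \eqref{final} holds. By Lemma \ref{faith}, $V^i=0$ for $i<d$. Then $[V^d]=(-1)^n\DD(\pi)$ by \eqref{euler}, so $\pi^\star$ is a constituent of $V^d$. Any other constituent would be killed by all the $\Wh_I$, which Lemma \ref{faith} forbids. So $V^d\simeq\pi^\star$.

Conversely, suppose that $\bigoplus_iV^i$ is irreducible. It is $\pi^\star$ by \eqref{euler}. It lies in degree $d$, because $\Wh_\varnothing(V^d)\simeq L^\sharp$ is nonzero. So \eqref{final} holds. Together with Proposition \ref{red}(1), this proves Theorem \ref{A}.\qed

\begin{exem}
The cohomology can occupy several degrees. Take $e(\sigma)=n=3$ and $L=\sgn$. Then $C(L)y_S$ has the form $0\to R^2\to R$, in degrees $0,1,2$. By Proposition \ref{compare}, both $V^1$ and $V^2$ are nonzero.
\end{exem}

\section{Complements}

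\subsection{All the terms of the dual}\label{all}
In the $p$-adic case, put $\mathbf A=R^\times$. One has $\End(\Sigma)=R[X^{\pm1}]$, and $a\mapsto\sigma_a=\Sigma/(X-a)\Sigma$ is a bijection from $\mathbf A$ to $\Omega_\sigma$ such that $\sigma_a\nu_\sigma\simeq\sigma_{au}$ \cite[\S4]{MSt}. In the finite case, $\mathbf A$ is a single point $a$, and $\sigma_a=\sigma$. In both cases, given $a\in\mathbf A$, define $a_i\in\mathbf A$ by $\sigma_{a_i}\simeq\sigma_a\nu_\sigma^{i-1}$.

The \emph{content} of $\tau\in\Irr_{\sigma,n}$ is the multiset $\{b_1,\dots,b_n\}$ such that $\tau$ is a subquotient of $\sigma_{b_1}\times\dots\times\sigma_{b_n}$. It is well defined, by uniqueness of the supercuspidal support and \cite[Th\'eor\`eme 1.2]{MS}. The content of an irreducible representation of $M_I$ is the sequence of the contents of its factors.

Let $\chi=(\chi_1,\chi_2,\dots)$ be a sequence of multisets in $\mathbf A$, of total size $n$. Its nonempty terms define a composition of $n$, hence a subset $I=I(\chi)$ of $S$. In the $p$-adic case they also define a character of the centre of $\Ht_I$, which consists of the $W_I$-invariant Laurent polynomials in the $X_j$. For an $\Ht$-module $L$, let $L_\chi$ be the corresponding generalized eigenspace. In the finite case, put $L_\chi=L$. With indeterminates $t_{a,j}$, for $a\in\mathbf A$ and $j\geqslant1$, put
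\[
t^\chi=\prod_j\prod_{a\in\chi_j}t_{a,j},\qquad \ch(L)=\sum_\chi\dim\bigl(L_\chi\,y_{I(\chi)}\bigr)\,t^\chi,
\]
\[
e_{a,k}=\sum_{j_1<\dots<j_k}t_{a_1,j_1}\cdots t_{a_k,j_k},\qquad
h_{a,k}=\sum_{j_1\geqslant\dots\geqslant j_k}t_{a_1,j_1}\cdots t_{a_k,j_k}.
\]

Let $\Rr_\sigma$ be the subring of $\Rr$ spanned by all the $\Irr_{\sigma,n}$. For a representation $V$ with constituents in $\Irr_{\sigma,n}$, define $\ch(V)$ as follows. The coefficient of $t^\chi$ is the sum of the $\dim\Wh(\KK_I\tau)$, where $I=I(\chi)$ and $\tau$ runs, with multiplicity, over the constituents of $\boldsymbol r_IV$ of content $\chi$. This defines an additive map on $\Rr_\sigma$.

\begin{lemm}\label{eigen}
Let $\pi\in\Irr^*_{\sigma,n}$ and $L=\FF(\pi)$. Then $\boldsymbol r_I\pi=\bigoplus_\chi V_\chi$, where all the constituents of $V_\chi$ have content $\chi$ and $\FF_I(V_\chi)=L_\chi$. Moreover, $\ch(\pi)=\ch(L)$.
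\end{lemm}

\begin{proof}
The first claim is trivial in the finite case. In the $p$-adic case, put $\Sigma_I=\Sigma^{\times n_1}\otimes\dots\otimes\Sigma^{\times n_r}$. The representation $\boldsymbol r_I(\Sigma^{\times n})$ is a sum of copies of $\Sigma_I$ \cite[Proposition 3.3]{MS}. So $\boldsymbol r_I\pi$ is generated by the images of the elements of $\Hom(\Sigma_I,\boldsymbol r_I\pi)=L$. Let $V_\chi$ be generated by the images of the elements of $L_\chi$.

Choose a basis of $L_\chi$ in which the $X_j$ are triangular. It gives a filtration of $V_\chi$. Each graded piece is a quotient of some $\Sigma_I/\sum_j(X_j-b_j)\Sigma_I$, which is a principal series of content $\chi$. Hence the sum of the $V_\chi$ is direct. As $\FF_I(V_\chi)$ contains $L_\chi$ for every $\chi$, it equals $L_\chi$.

Finally, $\KK_I(V_\chi)$ is a summand of $\KK(\pi)_{\Nn_I}$, so it is of image type. The last claim follows from Lemma \ref{image}.
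\end{proof}

Let $Z_{a,k}\in\Irr^*_{\sigma,k}$ be the segment representation $Z(\sigma_a,k)$ of \cite[\S4.2]{MS}. Its Hecke module has dimension one, and each $T_s$ acts on it by $u$. Its Jacquet module of type $(j,k-j)$ is $Z_{a,j}\otimes Z_{a_{j+1},k-j}$ \cite[\S7]{MSc}, \cite{MSf}.

\begin{lemm}\label{iso}
The $e_{a,k}$ are algebraically independent, and $\ch$ is a ring isomorphism from $\Rr_\sigma$ to $\mathbf Z[e_{a,k}]$ that sends $Z_{a,k}$ to $e_{a,k}$.
\end{lemm}

\begin{proof}
Let $V$ be a product of representations $Z_{a,k}$. By the geometric lemma, the class of $\boldsymbol r_IV$ is a sum over the ways of cutting each segment into consecutive pieces, possibly empty, one for each block of $I$. Each term is induced from a tensor product of segment representations of some $M_J$. The element $y_J$ kills the corresponding Hecke module unless $J=\varnothing$. By Lemma \ref{image}, the term contributes $1$ if all pieces have length at most one, and $0$ otherwise. So $\ch(V)$ is the corresponding product of series $e_{a,k}$.

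Compare monomials by the lexicographic order on $(d_1,d_2,\dots)$, where $d_j$ is the total degree in the $t_{a,j}$. Then $e_{a,k}$ has a single highest monomial, namely $t_{a_1,1}\cdots t_{a_k,k}$. So $\ch(V)$ has a single highest monomial, with coefficient $1$. The exponent of $t_{b,j}$ in it counts the segments of length at least $j$ whose $j$-th term is $\sigma_b$. These numbers determine the multisegment, so the series $\ch(V)$ are linearly independent.

There are at most as many irreducible representations of a given content as there are multisegments of that content; see \cite[\S4.6]{MS}, and \cite{MSf} in the finite case. Hence the products $V$ form a basis of $\Rr_\sigma\otimes\mathbf Q$. Since $\ch$ has integer coefficients on $\Rr_\sigma$, successive elimination of highest monomials shows that they form a basis of $\Rr_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
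By Lemmas \ref{eigen} and \ref{iso}, the polynomial $\Phi$ exists and is unique, and $\pi=\Phi(Z_{a,k})$. It is homogeneous of degree $n$ when the variable indexed by $(a,k)$ has degree $k$.

By definition, $\DD(Z_{a,k})$ is the sum, over the ways of cutting the segment into $r$ nonempty pieces, of $(-1)^r$ times the product of the pieces. So the sequence $(j_1,\dots,j_k)$ contributes to $\ch(\DD Z_{a,k})$ with coefficient $\sum_B(-1)^{k-|B|}$, where $B$ runs over the subsets of $\{i:j_i<j_{i+1}\}$. This gives $\ch(\DD Z_{a,k})=(-1)^kh_{a,k}$. The theorem follows because $\DD$ is multiplicative.
\end{proof}

In particular, $\DD(\pi)$ is irreducible up to sign if and only if $\Phi(h_{a,k})=\ch(\FF(\pi^\star))$, and $\FF(\pi^\star)$ is the explicit twist of $\FF(\pi)$ recalled before \eqref{star}.

\subsection{Core partitions}
Put $e=e(\sigma)$. We label the Specht modules $S^\lambda$ and the simple $H$-modules $D^\mu$, for $\mu$ an $e$-regular partition, as in \cite{DJ}. Define $\mu^\sharp$ by $(D^\mu)^\sharp\simeq D^{\mu^\sharp}$, and write $\lambda'$ for the conjugate of $\lambda$. We use the following facts \cite{DJ,Ma}.
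\begin{itemize}
\item $D^\mu$ occurs once in $S^\mu$, and it occurs in $S^\lambda$ only if $\lambda\trianglelefteq\mu$.
\item $(S^\lambda)^\sharp$ is dual to $S^{\lambda'}$.
\item $D^\mu y_\lambda\neq0$ for $\lambda=\mu'$, and $D^\mu y_\lambda=0$ unless $\lambda\trianglelefteq\mu'$.
\item Two Specht modules lie in the same block if and only if they have the same $e$-core. A simple module $D^\mu$ is projective if and only if $\mu$ is an $e$-core.
\end{itemize}

\begin{prop}\label{core}
Let $\pi\in\Irr^*_{\sigma,n}$ be such that $\FF(\pi)|_H\simeq D^\mu$. Then $C(\pi)$ has irreducible cohomology if and only if $\DD(\pi)$ is irreducible up to sign, if and only if $\mu$ is an $e$-core.
\end{prop}

\begin{proof}
By Theorem \ref{A}, we need only show that $D^\mu$ is projective when $\DD(\pi)=(-1)^n\pi^\star$. Specialize $t_{a,j}$ to $t_j$. Then $e_{a,k}$ and $h_{a,k}$ become the usual elementary and complete symmetric functions, and $\ch(\FF(\pi))$ becomes
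\[
c_\mu=\sum_\lambda\dim(D^\mu y_\lambda)\,m_\lambda ,
\]
where $m_\lambda$ is the monomial symmetric function. By Theorem \ref{B} and \eqref{star}, we have $\omega(c_\mu)=c_{\mu^\sharp}$, where $\omega$ is the involution sending the Schur function $s_\lambda$ to $s_{\lambda'}$.

The function $c_\mu$ involves $s_{\mu'}$, and it involves only $s_\lambda$ with $\lambda\trianglelefteq\mu'$. So $s_\mu$ occurs in $c_{\mu^\sharp}$, which forces $\mu\trianglelefteq(\mu^\sharp)'$. If $D^\mu$ occurs in $S^\lambda$, then $D^{\mu^\sharp}$ occurs in $S^{\lambda'}$, and so
\[
\mu\trianglelefteq(\mu^\sharp)'\trianglelefteq\lambda\trianglelefteq\mu .
\]
Thus $\lambda=\mu$. By Brauer reciprocity, $D^\mu$ occurs only once in its projective cover. As $H$ is symmetric, $D^\mu$ is both the head and the socle of that cover. Hence it is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Proposition \ref{red}, we may assume that $\pi\in\Irr^*_{\sigma,n}$. In the finite case, Proposition \ref{core} applies directly.

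In the $p$-adic case we have $u=1$, so $\Ht$ is the group algebra of $\mathfrak S_n\ltimes\mathbf Z^n$. By Clifford theory, $\FF(\pi)$ is induced from a tensor product of modules $D^{\mu_a}$, indexed by distinct $a\in\mathbf A$, where the $X_j$ act on $D^{\mu_a}$ by $a$. Let $\pi_a$ be the irreducible representation attached to this factor. The product of the $\pi_a$ has Hecke module $\FF(\pi)$. None of its irreducible subrepresentations or quotients is killed by $\FF$, so it is irreducible and equal to $\pi$.

An induced module of $\mathfrak S_n$ is projective if and only if the inducing module is. So Theorem \ref{A} gives the equivalence of (1) and (3). Clearly (1) implies (2).

Assume (2), so that $\prod_a\DD(\pi_a)=\pm\prod_a\pi_a^\star$. Since $u=1$, both $\DD(\pi_a)$ and $\pi_a^\star$ are polynomials in the variables $Z_{a,k}$, $k\geqslant1$, alone. These sets of variables are disjoint for distinct $a$. Hence $\DD(\pi_a)$ is proportional to $\pi_a^\star$, and so equals $\pm\pi_a^\star$. Proposition \ref{core} now gives (3).
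\end{proof}

\subsection{A condition on Jacquet modules}
Call an irreducible representation \emph{balanced} if it has the supercuspidal support of a cuspidal representation of degree greater than $m$.

\begin{prop}\label{onesided}
Let $\pi\in\Irr^*_{\sigma,n}$. Suppose that, for $1\leqslant k\leqslant n$, the Jacquet module of $\pi$ for $G_{mk}\times G_{m(n-k)}$ has no constituent with balanced first factor. Then $C(\pi)$ has irreducible cohomology. The same conclusion holds if, for $0\leqslant k<n$, there is no constituent with balanced second factor.
\end{prop}

\begin{proof}
Suppose that $L=\FF(\pi)$ is not projective over $H$. Choose $I$ minimal such that $L$ is not projective over $H_I$, and put $d=|I|$. Permuting the blocks of $I$ replaces $H_I$ by a conjugate subalgebra. So we may assume that the first block has size at least $2$; for the second assertion, use the last block instead.

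Choose $\chi$ with $I(\chi)=I$ such that $N=L_\chi$ is not projective over $H_I$. It is projective over every $H_J$ with $J\subsetneq I$. It is also self-dual, because the anti-involution fixes the centre of $\Ht_I$. By Lemma \ref{res} and Proposition \ref{crit}, the inclusion $C_I(N)y_J\subseteq C_I(N)$ is injective on cohomology for $J\subsetneq I$, but not for $J=I$.

Let $U^i$ be the cohomology of the Aubert complex of the representation $V_\chi$ of $M_I$ given by Lemma \ref{eigen}. For $i<d$, put $U_0^i=U^i$. Let $U^d_0$ be the kernel of the adjunction map from $U^d$ to the representation induced from its Jacquet module for $M_\varnothing$. That Jacquet module vanishes on $U_0^d$, so $\FF_I(U^d/U^d_0)=N^\sharp$. Moreover, $\KK_I(U^d/U_0^d)$ is a quotient of $\KK_I(C^d(V_\chi))$ and embeds in a sum of copies of $\Qq_I$. It is thus of image type.

By Lemma \ref{image} and Proposition \ref{compare}, for all $i$ the space $\Wh_J(U^i_0)$ has the dimension of the kernel of $\mathrm H^i(C_I(N)y_J)\to\mathrm H^i(C_I(N))$. So $\bigoplus_iU_0^i$ is nonzero, and it is killed by $\Wh_J$ for all $J\subsetneq I$. By Lemma \ref{faith}, its constituents are cuspidal. They have content $\chi$. Hence the first factor of every constituent of $V_\chi$ is balanced, which contradicts the hypothesis by transitivity of Jacquet functors. So $L$ is projective over $H$, and Theorem \ref{A} applies.
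\end{proof}

\end{document}
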